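\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\WF}{\mathsf{WF}}
\newcommand{\RFN}{\mathsf{RFN}_{\Pi^1_1}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\Prv}{\mathsf{Pr}}
\newcommand{\otyp}{\mathsf{otyp}}
\newcommand{\ovdash}{\vdash^{\Sigma^1_1}}
\newcommand{\osub}{\subseteq^{\Sigma^1_1}_{\Pi^1_1}}
\newcommand{\orfn}{\leq^{\Sigma^1_1}_{\mathsf{RFN}_{\Pi^1_1}}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\title{A short proof of Walsh's characterizations of ordinal analysis}
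\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walsh gave two characterizations of ordinal analysis. The first identifies the partition of theories by proof-theoretic ordinal as the finest one that respects $\Pi^1_1$-equivalence and the addition of true $\Sigma^1_1$ sentences. The second shows that, modulo true $\Sigma^1_1$ sentences, comparing proof-theoretic ordinals amounts to comparing $\Pi^1_1$ theorems, and also to comparing $\Pi^1_1$-reflection principles.

We give short proofs of both theorems under their original hypotheses. Beyond the classical normal form for $\Pi^1_1$ formulas, we need one lemma about embeddings and one G\"odel sentence. We do not use the second incompleteness theorem, and we do not formalize any reasoning about proofs. Kreisel's theorem on the addition of true $\Sigma^1_1$ sentences, on which the original argument depends, comes out as a corollary.
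\end{abstract}

\maketitle

\section{Introduction}

Ordinal analysis attaches an ordinal to each suitable axiomatic theory. What does a comparison of two such ordinals tell us about the theories? Walsh \cite{walsh} answered this question with two theorems. One describes when two theories receive the same ordinal, and the other describes when one receives an ordinal no larger than the other's. Our aim is to show how little is needed to prove them. We begin with the statements.

\subsection{The Partition by Proof-Theoretic Ordinals}

By a \emph{theory} we always mean a set of sentences of second-order arithmetic that proves the axioms of $\ACA$. A theory is \emph{$\Pi^1_1$-sound} if its $\Pi^1_1$ theorems are true. The sentence $\WF(\prec)$ says that every nonempty set has a $\prec$-minimal element.

\begin{definition}
The \emph{proof-theoretic ordinal} $|T|$ of a $\Pi^1_1$-sound theory $T$ is the supremum of $\otyp(\prec)$ over the primitive recursive well-orders $\prec$ for which $T\vdash\WF(\prec)$.
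\end{definition}

\begin{definition}
Call an equivalence relation $\equiv$ on theories \emph{good} if, whenever $T$ and $U$ are $\Sigma^1_1$-definable and $\Pi^1_1$-sound:
\begin{enumerate}
\item $T\equiv U$ if $T$ and $U$ have the same $\Pi^1_1$ theorems;
\item $T\equiv T+V$ for every set $V$ of true $\Sigma^1_1$ sentences.
\end{enumerate}
\end{definition}

\begin{theorem}[Walsh {\cite[Theorem 1.4]{walsh}}]\label{partition}
If $T$ and $U$ are $\Sigma^1_1$-definable $\Pi^1_1$-sound theories with $|T|=|U|$, then $T\equiv U$ for every good $\equiv$.
\end{theorem}

The relation $|T|=|U|$ is itself good, as we will also prove. So it is the finest good relation on these theories.

\subsection{The Ordering by Proof-Theoretic Ordinals}

Write $T\ovdash\varphi$ if $T+\sigma\vdash\varphi$ for some true $\Sigma^1_1$ sentence $\sigma$. If $T$ is given by an arithmetical formula, let $\Prv_T$ be the resulting arithmetical provability predicate. The $\Pi^1_1$-soundness of $T$ is then expressed by
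$$\RFN(T):=\forall \varphi\in\Pi^1_1\big(\Prv_T(\varphi)\to\True(\varphi)\big),$$
where $\True$ is the usual truth definition for $\Pi^1_1$ sentences.

\begin{definition}
We write $T\osub U$ if $T\ovdash\varphi$ implies $U\ovdash\varphi$ for all $\Pi^1_1$ sentences $\varphi$. We write $T\orfn U$ if $\ACA\ovdash\RFN(U)\to\RFN(T)$.
\end{definition}

\begin{theorem}[Walsh {\cite[Theorem 1.10]{walsh}}]\label{ordering}
If $T$ and $U$ are arithmetically definable $\Pi^1_1$-sound theories, then
$$T\osub U\iff |T|\leq|U|\iff T\orfn U.$$
\end{theorem}

In particular, both outer relations pre-well-order these theories.

\subsection{Comparison with Earlier Proofs}

In \cite{walsh} the two equivalences of Theorem \ref{ordering} are proved separately. The first uses Kreisel's theorem that true $\Sigma^1_1$ axioms do not raise the proof-theoretic ordinal, which is quoted from the literature (see \cite[Proposition 2.24]{rathjen}). The second incorporates a simplification by Pakhomov. It uses the provability of Kreisel's theorem in $\ACA$, a normalization of essentially $\Sigma^1_1$ formulas, two further lemmas about provability formalized in $\ACA$, and G\"odel's second incompleteness theorem. Theorem \ref{partition} has a separate proof, which builds two auxiliary theories from specially selected axioms.

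None of these ingredients appears below. There are three reasons.

First, if $|T|\leq|U|$, then the orders representing the theorems of $T$ really do embed into the provable well-orders of $U$. One true $\Sigma^1_1$ sentence says so, and we may simply assume that sentence. Nothing about provability has to be verified inside $\ACA$. Indeed, all we use about $\Prv_T$ is that it is arithmetical and defines the set of theorems of $T$.

Second, the two remaining implications of Theorem \ref{ordering} have a common proof. If $|U|<|T|$, then either outer relation would make one of the two theories prove its own reflection principle from a true $\Sigma^1_1$ sentence. A G\"odel sentence rules this out. This step removes the need for Kreisel's theorem.

Third, the set of \emph{all} true $\Sigma^1_1$ sentences is $\Sigma^1_1$-definable. So no axioms need to be selected for Theorem \ref{partition}, which follows in a few lines from the easiest implication of Theorem \ref{ordering}.

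\subsection{Outline of the Paper}

We share with the earlier proofs one textbook fact, the Kleene--Brouwer normal form \cite[\textsection V.1]{simpson}. Its proof is recalled in \textsection\ref{conventions}.

\begin{theorem}[Normal form]\label{normal}
There is a uniformly primitive recursive family of linear orders $\prec_p$ such that $\ACA\vdash\forall p\big(\True(p)\leftrightarrow\WF(\prec_p)\big)$.
\end{theorem}

Our two main lemmas have close antecedents. The idea of treating embeddings as true $\Sigma^1_1$ axioms is taken from Walsh \cite[Lemma 3.2]{walsh}. Pakhomov's argument for \cite[Lemma 3.7]{walsh} collects into one set the embeddings of many orders into a single order. Lemma \ref{transfer} is a common generalization of these two steps. Lemma \ref{unbounded} is a known analogue of the Kreisel--L\'evy unboundedness theorem \cite{kl}; compare \cite[Lemma 3.9]{walsh}. Incompleteness theorems of this kind were obtained through ordinal analysis in \cite{walsh-inc}, and from the second incompleteness theorem in \cite{tw,jeon,sy}. For the case we need, the argument for G\"odel's first theorem suffices. Jeon \cite{jeon} also relates reflection to the well-foundedness of a presentation of $|T|$, and obtains a strict form of Theorem \ref{ordering}; see Remark \ref{strict}. Set-theoretic analogues of both theorems are in \cite{jw}. What we contribute is the shorter derivation, not the statements.

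In \textsection\ref{sec-partition} we prove the embedding lemma and Theorem \ref{partition}. In \textsection\ref{sec-ordering} we prove Theorem \ref{ordering} and deduce Kreisel's theorem from it.

\section{Characterizing the Partition}\label{sec-partition}

\subsection{Conventions}\label{conventions}

We identify sentences with their codes. Up to equivalence in $\ACA$, a conjunction of $\Sigma^1_1$ sentences is $\Sigma^1_1$, and $\sigma\to\varphi$ is $\Pi^1_1$ whenever $\sigma$ is $\Sigma^1_1$ and $\varphi$ is $\Pi^1_1$. The formula $\True$ is $\Pi^1_1$ and satisfies the Tarski biconditionals: for each $\Pi^1_1$ formula $\varphi(v)$, and in particular for each $\Pi^1_1$ sentence,
\begin{equation}\label{tarski}
\ACA\vdash\forall v\big(\True(\gn{\varphi(\dot v)})\leftrightarrow\varphi(v)\big).
\end{equation}

For completeness, here is the standard proof of the normal form.

\begin{proof}[Proof of Theorem \ref{normal}]
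Write $\neg\True(p)$ as $\exists X\,\theta(p,X)$, with $\theta$ arithmetical and prenex. In $\ACA$, least witnesses provide Skolem functions for $\theta$. Coding these and $X$ by one function $f$, we see that $\neg\True(p)$ is provably equivalent to a formula $\exists f\,\forall m\,\theta_0(p,f,m)$, where each instance of $\theta_0$ is decided primitive recursively from finitely many values of $f$. Let $S_p$ be the tree of finite sequences $s$ whose values refute no instance with $m$ below the length of $s$. Provably, $S_p$ has a path just in case $\neg\True(p)$.

For $s,t\in S_p$, put $s\prec_p t$ if $s$ properly extends $t$ or is smaller at the first place where they disagree. Now reason in $\ACA$. The initial segments of a path have no $\prec_p$-minimal element. Conversely, if $\WF(\prec_p)$ fails, there is a descending sequence $(s_i)$. By induction on $n$, the restriction $s_i{\restriction}n$ is eventually defined and constant: once this holds for $n$, the values $s_i(n)$ are eventually defined and non-increasing. The limit exists by arithmetical comprehension and is a path.
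\end{proof}

Let $<_e$ be the primitive recursive relation with index $e$. A single arithmetical formula expresses $x<_e y$, so $\WF(e):=\WF(<_e)$ is a $\Pi^1_1$ formula in the variable $e$. For a theory $T$, put
\begin{align*}
P_T&:=\{\varphi : \varphi \text{ is a $\Pi^1_1$ sentence and } T\vdash\varphi\},\\
W_T&:=\{e : {<_e}\text{ is a linear order and }T\vdash\WF(e)\}.
\end{align*}
If $T$ is $\Pi^1_1$-sound, then $|T|=\sup_{e\in W_T}\otyp(<_e)$. This supremum is not attained, since adding a top element to an order provably preserves well-foundedness. If $\varphi\in P_T$, then $T\vdash\WF(\prec_\varphi)$ by \eqref{tarski} and Theorem \ref{normal}. Hence, for $\Pi^1_1$-sound $T$,
\begin{equation}\label{bound}
\otyp(\prec_\varphi)<|T|\quad\text{for all }\varphi\in P_T.
\end{equation}

Finally, let $T^*$ be $T$ together with all true $\Sigma^1_1$ sentences. Thus $T^*\vdash\varphi$ is the same as $T\ovdash\varphi$. If $T$ is $\Pi^1_1$-sound, then so is $T^*$: if $T^*$ proves a $\Pi^1_1$ sentence $\varphi$, then $T\vdash\sigma\to\varphi$ for some true $\Sigma^1_1$ sentence $\sigma$, so $\sigma\to\varphi$ and $\varphi$ are true.

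\subsection{The Embedding Lemma}

For sets $P$ and $W$ given by arithmetical formulas, abbreviate
$$\True[P]:=\forall p\in P\;\True(p),\qquad \WF[W]:=\forall e\in W\;\WF(e).$$

\begin{lemma}\label{transfer}
Let $P$ be an arithmetical set of true $\Pi^1_1$ sentences and $W$ an arithmetical set of indices of well-orders. Suppose that for each $\varphi\in P$ there is $e\in W$ with $\otyp(\prec_\varphi)\leq\otyp(<_e)$. Then
$$\ACA\ovdash\WF[W]\to\True[P].$$
\end{lemma}

\begin{proof}
By hypothesis, the following $\Sigma^1_1$ sentence $\sigma$ is true:
$$\exists F\colon\mathbb N^2\to\mathbb N\;\;\forall p\in P\;\exists e\in W\;\forall x,y\,\big(x\prec_p y\to F(p,x)<_e F(p,y)\big).$$
Reason in $\ACA+\sigma+\WF[W]$. Fix $F$, let $p\in P$, and take the corresponding $e\in W$. Given a nonempty set $X$, choose $x\in X$ such that $F(p,x)$ is $<_e$-minimal in $\{F(p,y):y\in X\}$. Then $x$ is $\prec_p$-minimal in $X$. So $\WF(\prec_p)$ holds, and Theorem \ref{normal} gives $\True(p)$.
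\end{proof}

We will apply this lemma three times. The first application uses only singletons, so it needs no definability assumption on the theories.

\begin{lemma}\label{inclusion}
If $T$ and $U$ are $\Pi^1_1$-sound and $|T|\leq|U|$, then $T\osub U$.
\end{lemma}

\begin{proof}
Let $\varphi\in P_T$. By \eqref{bound}, some $e\in W_U$ has $\otyp(\prec_\varphi)\leq\otyp(<_e)$. Lemma \ref{transfer} for $\{\varphi\}$ and $\{e\}$ gives $U^*\vdash\varphi$. Now suppose that $T^*$ proves a $\Pi^1_1$ sentence $\psi$. Then $T\vdash\sigma\to\psi$ for a true $\Sigma^1_1$ sentence $\sigma$. By what we just showed, $U^*\vdash\sigma\to\psi$, so $U^*\vdash\psi$.
\end{proof}

\subsection{The Finest Good Partition}

We can already prove Theorem \ref{partition}, which we state again.

\begin{theorem*}
If $T$ and $U$ are $\Sigma^1_1$-definable $\Pi^1_1$-sound theories with $|T|=|U|$, then $T\equiv U$ for every good $\equiv$.
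\end{theorem*}

\begin{proof}
A $\Sigma^1_1$ sentence $\exists X\,\theta$ is true just in case $\neg\True(\gn{\forall X\,\neg\theta})$, and this is a $\Sigma^1_1$ condition on its code. So the $\Pi^1_1$-sound theories $T^*$ and $U^*$ are $\Sigma^1_1$-definable. By Lemma \ref{inclusion} they have the same $\Pi^1_1$ theorems. Clauses (2), (1) and (2) of goodness now give $T\equiv T^*\equiv U^*\equiv U$.
\end{proof}

\section{Characterizing the Ordering}\label{sec-ordering}

\subsection{A G\"odel Sentence}

One more lemma is needed for Theorem \ref{ordering}.

\begin{lemma}\label{unbounded}
If $T$ is arithmetically definable and $\Pi^1_1$-sound, then $T^*\nvdash\RFN(T)$.
\end{lemma}

\begin{proof}
Suppose that $T+\sigma\vdash\RFN(T)$, where $\sigma$ is a true $\Sigma^1_1$ sentence. By diagonalization there is a $\Pi^1_1$ sentence $\delta$ such that\footnote{Explicitly, let $\sigma$ be $\exists X\,\theta(X)$, and let the $\Sigma^0_1$ formula $D(v,y)$ represent the function taking a formula $\pi(v)$ to $\pi(\gn{\pi})$. Let $\pi(v)$ be $\forall X\,\forall y\,\big(\theta(X)\wedge D(v,y)\to\neg\Prv_T(y)\big)$, and let $\delta$ be $\pi(\gn{\pi})$.}
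\begin{equation}\label{fixed}
\ACA\vdash\delta\leftrightarrow\big(\sigma\to\neg\Prv_T(\gn{\delta})\big).
\end{equation}
Reason in $T$. If $\delta$ fails, then $\sigma$ and $\Prv_T(\gn\delta)$ both hold. From $\sigma$ we get $\RFN(T)$, and hence $\delta$. So $\delta$ holds.

Thus $T\vdash\delta$. This makes $\Prv_T(\gn\delta)$ true. Since $\sigma$ is also true, $\delta$ is false by \eqref{fixed}. This contradicts the $\Pi^1_1$-soundness of $T$.
\end{proof}

\subsection{Both Equivalences}

We now prove Theorem \ref{ordering}.

\begin{theorem*}
If $T$ and $U$ are arithmetically definable $\Pi^1_1$-sound theories, then
$$T\osub U\iff |T|\leq|U|\iff T\orfn U.$$
\end{theorem*}

\begin{proof}
Define $P_T$, $P_U$ and $W_U$ arithmetically by means of $\Prv_T$ and $\Prv_U$. Then $\True[P_T]$ is $\RFN(T)$ and $\True[P_U]$ is $\RFN(U)$.

\emph{If $|T|\leq|U|$, both outer relations hold.} Lemma \ref{inclusion} gives $T\osub U$. By \eqref{bound}, Lemma \ref{transfer} applies to $P_T$ and $W_U$, so
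$$\ACA\ovdash\WF[W_U]\to\RFN(T).$$
By \eqref{tarski} for the formula $\WF(v)$, we have $\ACA\vdash\RFN(U)\to\WF[W_U]$. Hence $T\orfn U$.

\emph{If $|U|<|T|$, both outer relations fail.} Choose $e\in W_T$ with $\otyp(<_e)>|U|$. By \eqref{bound}, Lemma \ref{transfer} applies to $P_U$ and $\{e\}$. Since $T\vdash\WF(e)$, we obtain
\begin{equation}\label{jump}
T^*\vdash\RFN(U).
\end{equation}
As $\Prv_U$ is arithmetical, $\RFN(U)$ is logically equivalent to a $\Pi^1_1$ sentence. So $T\osub U$ would give $U^*\vdash\RFN(U)$, while $T\orfn U$ would give $T^*\vdash\RFN(T)$. Lemma \ref{unbounded} excludes both.
\end{proof}

\begin{remark}\label{strict}
We have also recovered Jeon's strict version \cite{jeon}: for $T$ and $U$ as above, $|U|<|T|$ if and only if $T\ovdash\RFN(U)$. One direction is \eqref{jump}. For the other, if $T\ovdash\RFN(U)$ and $|T|\leq|U|$, then the theorem gives $T\ovdash\RFN(T)$, contrary to Lemma \ref{unbounded}.
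\end{remark}

\subsection{Kreisel's Theorem}

It remains to check that the relation $|T|=|U|$ is good. The substance of this claim is Kreisel's theorem, which we have not used so far.

\begin{corollary}[Kreisel]\label{kreisel}
If $T$ is any $\Pi^1_1$-sound theory and $V$ is a set of true $\Sigma^1_1$ sentences, then $|T+V|=|T|$.
\end{corollary}

\begin{proof}
Only $|T+V|\leq|T|$ needs proof. Let $e\in W_{T+V}$. Then $S+\sigma\vdash\WF(e)$, where $S$ is $\ACA$ plus finitely many axioms of $T$ and $\sigma$ is a true $\Sigma^1_1$ sentence. Both $S$ and $S+\sigma$ are recursive and $\Pi^1_1$-sound. Moreover $S+\sigma\osub S$, because $(S+\sigma)^*=S^*$. By Theorem \ref{ordering},
\[\otyp(<_e)\leq|S+\sigma|\leq|S|\leq|T|.\qedhere\]
\end{proof}

Thus the relation $|T|=|U|$ satisfies clause (2) of goodness. It satisfies clause (1) because the sentences $\WF(e)$ are $\Pi^1_1$. Together with Theorem \ref{partition}, this shows that it is the finest good relation on $\Sigma^1_1$-definable $\Pi^1_1$-sound theories.

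Walsh states the first equivalence of Theorem \ref{ordering} for $\Sigma^1_1$-definable theories \cite[Lemma 3.3]{walsh}, and Jeon \cite{jeon} observes that no definability is needed. This follows here too. If $T$ and $U$ are $\Pi^1_1$-sound and $T\osub U$, then $|T|\leq|U^*|=|U|$ by Corollary \ref{kreisel}, and the converse is Lemma \ref{inclusion}. The second equivalence does not extend to all $\Sigma^1_1$-definable theories \cite[\textsection 3.5]{walsh}.

\end{document}
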